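\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{numbered}[subsection]{$\!\!$}
\newenvironment{lemma}{\begin{numbered}{\bf Lemma.}}{\end{numbered}}
\newenvironment{proposition}{\begin{numbered}{\bf Proposition.}}{\end{numbered}}
\newenvironment{corollary}{\begin{numbered}{\bf Corollary.}}{\end{numbered}}
\newenvironment{para}[1]{\begin{numbered}{\bf #1.}\rm}{\end{numbered}}
\newenvironment{proof}{{\flushleft\bf Proof:}}{\hfill$\square$\vspace{4mm}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mono}{Mono}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
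\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\newcommand{\Subt}{\Sub_{\rm tor}}
\newcommand{\Subs}{\Sub_{\rm sm}}
\newcommand{\Subc}{\Sub_{\rm conn}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\bf\Large Moduli of non-reductive algebraic groups\\[1mm]
and of their subgroups}

\bigskip
Claude. Autonomous unpublished manuscript
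\end{center}

\bigskip

\begin{center}
\begin{minipage}{14.5cm}
{\small {\bf Abstract.} We prove that the smooth connected affine groups
with trivial centre whose Cartan subgroups are tori form an algebraic stack
over $\ZZ$. Its connected components are of finite type and are indexed by
multisets of roots, and it has arbitrary singularities. The proof rests on a
moduli space of subgroups, constructed for every finitely presented affine
group scheme over any base, which contains the functors of multiplicative
type subgroups and of reductive subgroups. In characteristic zero we
represent the functor of all connected subgroups by an ind-projective
ind-scheme.}
\end{minipage}
\end{center}

\bigskip

Let $S$ be a scheme. Two basic moduli problems of group theory are to
parametrize algebraic groups, and to parametrize the subgroups of a given
affine $S$-group scheme $H$. Both are understood for groups which do not
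deform. A reductive group is determined \'etale locally by its root datum
(\cite{SGA3}, Exp.~XXII--XXV). Grothendieck represented the functor of
multiplicative type subgroups of a smooth $H$ (\cite{SGA3}, Exp.~XI).
Romagny removed the smoothness assumption, in order to treat the inertia of
an algebraic stack \cite{Ro21}, and later included reductive subgroups
\cite{Ro22}. In these cases the functor of subgroups is a sum of quotients
$\Mono(G,H)/\Aut(G)$. Nothing of the kind holds for non-reductive groups,
which degenerate and have moduli of their own.

In this article we solve both problems for a large class of groups which do
deform. Following \cite{SGA3}, Exp.~XVI, a smooth connected affine group $G$
over an algebraically closed field has {\em unipotent rank zero} if its
maximal tori are their own centralizers. We call {\em type} of $G$ the
isomorphism class of the pair $(X,\Psi)$, where $X$ is the character lattice
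of a maximal torus and $\Psi$ is the multiset of its nonzero weights in
$\Lie(G)$. Centres and centralizers are always scheme-theoretic.

\begin{theorem}\label{th-1}
Let $\sM$ be the stack over $\ZZ$ of smooth, separated, finitely presented
group algebraic spaces whose geometric fibres are connected, affine, of
unipotent rank zero and with trivial centre.

\smallskip\noindent{\rm (1)} The stack $\sM$ is algebraic. Its connected
components are the substacks $\sM_\Psi$ of groups of a given type. Every
finite multiset $\Psi$ of nonzero vectors generating a lattice $X$ occurs.

\smallskip\noindent{\rm (2)} Each $\sM_\Psi$ is the quotient of a
quasi-projective $\ZZ$-scheme by some $\GL_N$. In particular it is of finite
type, with affine diagonal.

\smallskip\noindent{\rm (3)} Every singularity of finite type over $\ZZ$
appears on $\sM$, up to smooth morphisms.
\end{theorem}

We deduce (1) and (2) from a theorem on subgroups, in which neither
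smoothness nor connectedness is required. Say that an affine algebraic group
$G$ over an algebraically closed field is {\em of toral type} if the
centralizer $Z$ of a maximal torus $T$ meets every connected component of
$G$ and $Z/T$ is finite. Finite group schemes, groups of multiplicative type
and groups of unipotent rank zero are of toral type. So is every connected
subgroup scheme of a reductive group which contains a maximal torus. By a
{\em subgroup} we mean a locally closed subgroup scheme of finite
presentation over the base. We use purity in the sense of Raynaud and Gruson
(see~\ref{facts}); it is automatic for flat groups with connected fibres.

\begin{theorem}\label{th-2}
Let $H$ be an affine, finitely presented $S$-group scheme.

\smallskip\noindent{\rm (1)} The functor $\Subt(H)$ of flat, pure subgroups
of $H$ with geometric fibres of toral type is an algebraic space, separated
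and locally of finite presentation over $S$.

\smallskip\noindent{\rm (2)} The smooth subgroups with connected fibres of
unipotent rank zero form an open subspace $\Subs(H)$, on which the type is
locally constant. It is a scheme, and if $S$ is affine its quasi-compact
open subschemes are quasi-projective over $S$.

\smallskip\noindent{\rm (3)} If $G$ is a smooth, finitely presented group
with connected fibres of unipotent rank zero, every monomorphism $G\to H$ is
an immersion.
\end{theorem}

The key to Theorem~\ref{th-2} is the following statement, which makes no
assumption on the structure of the group $Z$. It says that once the fixed
points of a torus are prescribed, subgroups move in projective families.

\begin{theorem}\label{th-3}
Let $S$ be affine, and let a split torus $T$ act by group automorphisms on an
affine, finitely presented $S$-group scheme $H$. Let $Z\subset H^T$ be a
flat, pure subgroup. Consider the functor of flat $T$-stable subgroups
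$G\subset H$ such that $G^T=Z$ and $Z$ meets every component of every
geometric fibre of $G$. It is representable by a disjoint sum of projective
$S$-schemes of finite presentation.
\end{theorem}

In characteristic zero we can treat all connected subgroups.

\begin{theorem}\label{th-4}
Let $S$ be an affine $\QQ$-scheme and $H$ an affine, finitely presented
$S$-group scheme. Let $\Subc(H)$ be the functor of all flat subgroups with
connected fibres.

\smallskip\noindent{\rm (1)} The map $G\mapsto\Lie(G)$ identifies $\Subc(H)$
with a filtered union of finitely presented closed subschemes of the
projective scheme of Lie subalgebras of $\Lie(H)$.

\smallskip\noindent{\rm (2)} The subgroups whose geometric fibres have no
quotient isomorphic to $\GG_a$ form an open subfunctor, which is a separated
scheme locally of finite presentation over $S$.

\smallskip\noindent{\rm (3)} If a geometric point $G$ of $\Subc(H)$ has a
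quotient $\GG_a$, then no open subfunctor of $\Subc(H\times\GG_m)$ containing
$G\times 1$ is an algebraic space.
\end{theorem}

Let us comment on the assumptions, on earlier work and on the proofs.
Firstly, the examples of Section~\ref{section:examples} explain the shape of
the statements. Theorem~\ref{th-1} becomes false if finite centres are
allowed. Theorem~\ref{th-2} becomes false if subgroups are required to be
closed. Theorem~\ref{th-4}(2) is false in characteristic $p$; in that case we
do not determine the largest locus on which representability holds.

Secondly, apart from the results quoted above, Raynaud represented the
functor of smooth subgroups equal to their connected normalizer
(\cite{SGA3}, Exp.~XV, \S~5), and we borrow his use of infinitesimal
neighbourhoods. Item (3) of Theorem~\ref{th-2} is a variant of his immersion
criterion (\cite{SGA3}, Exp.~XVI, \S~1), for which we include a proof. Brion
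\cite{Br22} and Cotner \cite{Co23} represent $\Hom(G,H)$ for many
non-reductive groups $G$, and the role of quotients $\GG_a$ is brought out in
\cite{Co23}; there the group $G$ is given in advance. Le Barbier Gr\"unewald
\cite{LB10} parametrizes the connected subgroups of a complex algebraic group
by an ind-variety, for families over varieties. Theorem~\ref{th-4}(1) is the
scheme-theoretic form of that result, for a possibly non-flat $H$.

Finally, a word on the method. The open cell $U^-\times Z\times U^+$ attached
to a $\GG_m$-action is classical for smooth groups and over a field
(\cite{CGP15}, Prop.~2.1.8). We establish it for all flat groups, and near
the unit section for non-flat ones. Since infinitesimal lifting is not
available, we use words in the group whose differentials are the projectors
onto weight spaces. We then parametrize $U^\pm$ by the multigraded Hilbert
scheme of Haiman and Sturmfels \cite{HS04}, and we show that one closed
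condition decides whether $U^-ZU^+$ is the open cell of a group. The idea of
rebuilding a group from its open cell goes back to Weil's birational group
laws and to Bruhat and Tits \cite{BT84}.

The sections are listed below. None of them depends on the first.

\tableofcontents

\section{Algebraicity of the stack of groups}\label{section:stack}

Here we grant Theorem~\ref{th-2} and prove items (1) and (2) of
Theorem~\ref{th-1}. Item (3) is proved in~\ref{murphy}.

\begin{para}{The most degenerate group of a given type}\label{degeneration}
Let $G$ be a group of unipotent rank zero and of type $(X,\Psi)$ over an
algebraically closed field $k$, with maximal torus $T$. The centre of $G$
lies in $T$. A subgroup scheme $D\subset T$ has a smooth centralizer with Lie
algebra $\Lie(G)^D$, so it is central if and only if all elements of $\Psi$
are trivial on $D$. Hence $G$ has trivial centre if and only if $\Psi$
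generates $X$.

Conversely, given such a pair $(X,\Psi)$, let $D(X)$ be the split torus over
$\ZZ$ with character lattice $X$ and let $V_\Psi$ be the vector group on
which it acts with weights $\Psi$. Then
\[
G_\Psi=V_\Psi\rtimes D(X)
\]
is an object of $\sM(\ZZ)$ of type $\Psi$.

The dilatation of $G\times\bA^1_k$ along $T\times\{0\}$ is a smooth affine
group scheme over $\bA^1_k$ (\cite{BLR90}, \S~3.2). Its fibres away from $0$
are isomorphic to $G$. Its fibre at $0$ is the normal bundle of $T$ in $G$,
that is, the group $(\Lie(G)/\Lie(T))\rtimes T\simeq G_\Psi\otimes k$. Thus
{\em every geometric point of $\sM_\Psi$ degenerates, along an affine line in
$\sM_\Psi$, to a fibre of $G_\Psi$.}
\end{para}

\begin{para}{The action on jets}\label{jets}
Let $G\in\sM(S)$ and let $\fa$ be the ideal of its unit section. The module
$E_n(G)=\fa/\fa^{n+1}$ is locally free, and conjugation defines a
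representation
\[
\rho_n:G\longrightarrow\GL(E_n(G)).
\]
Let $S_n$ be the set of points of $S$ over which $K=\ker\rho_n$ has trivial
fibre. We claim that $S_n$ is open and that $\rho_n$ is an immersion over
$S_n$. If $s\in S_n$, the conormal module of the unit section of $K$ vanishes
at $s$, hence in a neighbourhood. There the geometric fibres of $K$ are
finite \'etale and normal, hence central, hence trivial. So $K$ is unramified
with trivial fibres, and its unit section is a surjective open immersion. In
other words $\rho_n$ is a monomorphism. Then $G$ is a scheme (\cite{SP},
Tag~0418) and Theorem~\ref{th-2}(3) proves the claim.

Over a field the kernels of the $\rho_n$ form a decreasing, hence stationary,
sequence. Their intersection acts trivially on the formal completion of $G$,
hence on $G$, so it is trivial. Therefore the increasing open sets $S_n$
cover $S$. By Theorem~\ref{th-2}(2) the type is locally constant on $S$, so
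that $\sM=\coprod\sM_\Psi$.

Now fix $\Psi$. Since $\Spec(\ZZ)$ is quasi-compact, there is an $n$ such
that $\rho_n$ is faithful on all fibres of $G_\Psi$. Applying the openness of
$S_n$ to the degeneration of~\ref{degeneration}, we see that this same
$\rho_n$ is faithful for every geometric point of $\sM_\Psi$. Hence it is an
immersion for every object of $\sM_\Psi$.
\end{para}

\begin{para}{Presentation as a quotient}
Keep this $n$, and let $N$ be the rank of $E_n(G_\Psi)$. Let $Y\to\sM_\Psi$
be the $\GL_N$-torsor of isomorphisms $\phi:\cO^N\to E_n(G)$. A pair
$(G,\phi)$ has no nontrivial automorphism, because an automorphism $a$ which
is the identity on $E_n(G)$ satisfies $\rho_n\circ a=\rho_n$. By means of
$\rho_n$ and $\phi$ we identify $G$ with a subgroup of $\GL_N$. In this way
$Y$ becomes the functor of pairs consisting of a point $G$ of $\Subs(\GL_N)$
of type $\Psi$ and a $G$-equivariant isomorphism $\cO^N\to E_n(G)$.
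Equivariance is a closed condition by~\ref{facts}(c). So $Y$ is a closed
subscheme of a frame bundle over an open and closed subscheme of
$\Subs(\GL_N)$, and $\sM_\Psi=[Y/\GL_N]$ is an algebraic stack locally of
finite type over $\ZZ$.

By~\ref{degeneration}, the only open substack of $\sM_\Psi$ containing the
image of $G_\Psi:\Spec(\ZZ)\to\sM_\Psi$ is $\sM_\Psi$ itself. This image is
connected and quasi-compact, hence so is $\sM_\Psi$. It follows that $Y$ is
quasi-compact, and then quasi-projective by Theorem~\ref{th-2}(2).
\end{para}

\section{Representability of the functor of subgroups: preliminaries}

From now on $H$ is an affine, finitely presented $S$-group scheme. We write
$e$ for unit sections. Intersections and preimages are scheme-theoretic, and
{\em dense} means dense in every fibre. We use the limit arguments of
\cite{EGA}, IV$_3$, \S\S~8, 9 and 11.2 without further comment.

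\begin{para}{Results that we use}\label{facts}
\leavevmode

\smallskip\noindent(a) Algebraic groups over a field are Cohen--Macaulay. A
monomorphism of groups of finite type over an artinian ring is a closed
immersion. The fibre dimension of a flat, finitely presented group is locally
constant. See \cite{SGA3}, Exp.~VI$_{\rm A}$ and VI$_{\rm B}$.

\smallskip\noindent(b) Let $V\to S$ be flat and finitely presented, with
fibres without embedded points. A dense open subscheme of $V$ is
schematically dense (\cite{EGA}, IV$_3$.11.10.10). Consequently, a subscheme
of $V$ which contains a dense open subscheme is open.

\smallskip\noindent(c) A flat, finitely presented $V\to S$ is {\em pure} if,
over the henselization of $S$ at any point, every associated point of a fibre
specializes into the closed fibre. This property is stable under base change
and is fppf local on $S$. It holds if $V$ and $S$ are affine and $\cO(V)$ is
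a projective module. It also holds if the fibres are geometrically
irreducible without embedded points (\cite{RG71}, I.3.3). If $V$ is pure and
$V'\subset V$ is a finitely presented closed subscheme, the condition $V'=V$
is representable by a finitely presented closed subscheme of $S$ (\cite{SP},
Tag~07AI).

\smallskip\noindent(d) For a torus $T$, the functor $\Hom(T,H)$ is a
separated scheme locally of finite presentation (\cite{Ro21}, Th.~2). It is
flat if $H$ is flat, and smooth if $H$ is smooth (\cite{Ro22},
Th.~1.2.2(4)). The monomorphisms are closed immersions, and they form an open
subscheme $\Mono(T,H)$ (\cite{SGA3}, Exp.~IX, 2.5 and 6.6).

\smallskip\noindent(e) An fppf sheaf which receives a representable, flat,
surjective, locally finitely presented morphism from a scheme is an algebraic
space (Artin; \cite{SP}, Tag~04S6). An algebraic space with a monomorphism
locally of finite type to a scheme is a scheme (\cite{SP}, Tag~0418).
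\end{para}

\begin{lemma}\label{formal}
Let $S$ be locally noetherian and $G\to H$ a monomorphism of groups of finite
type. Let $f:G'\to H$ be a homomorphism, where $G'$ is smooth with connected
fibres. Assume that $f$ maps the infinitesimal neighbourhoods of the point
$e(s)$ into $G$ for all $s\in S$, or just for the closed point if $S$ is
local. Then $f$ factors through $G$.
\end{lemma}

\begin{proof}
The monomorphism $f^{-1}(G)\to G'$ is an isomorphism over these
neighbourhoods. So it is flat at $e(s)$, and an open immersion near $e(s)$.
Thus the subgroup sheaf $f^{-1}(G)$ contains an open neighbourhood $W$ of the
unit section. Since multiplication $W\times W\to G'$ is an fppf covering,
$f^{-1}(G)=G'$.
\end{proof}

\begin{corollary}\label{hom}
Let $G\to H$ be a finitely presented monomorphism of groups and $T$ a torus.
Then $\Hom(T,G)$ is a finitely presented closed subscheme of $\Hom(T,H)$. It
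is flat, resp.\ smooth, over $S$ if $G$ is.
\end{corollary}

\begin{proof}
We may assume that $S$ is noetherian. Since $G\to H$ is unramified, it
induces closed immersions $G_{(n)}\to H_{(n)}$ on the infinitesimal
neighbourhoods of the unit sections. As $T_{(n)}$ is finite locally free, the
conditions that $T_{(n)}$ map into $G_{(n)}$ define a closed subscheme of
$\Hom(T,H)$. It represents $\Hom(T,G)$ by Lemma~\ref{formal}. Flatness and
smoothness can be tested over artinian bases. There $G$ is affine
by~\ref{facts}(a), and~\ref{facts}(d) applies.
\end{proof}

\begin{lemma}\label{immersion}
Let $S$ be noetherian and let $V\to H$ be a monomorphism of $S$-schemes, with
$V$ flat of finite type. Assume that for each discrete valuation ring $O$
over $S$, with fraction field $K$, the map from $V_O$ to the schematic image
of $V_K\to H_O$ is an open immersion. Then $V\to H$ is an immersion.
\end{lemma}

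\begin{proof}
By Zariski's Main Theorem, $V$ is open and topologically dense in a finite
$H$-scheme $V'$. Suppose that a point $b\in V'\setminus V$ has the same image
in $H$ as a point of $V$. Choose a discrete valuation ring $O$ and a map
$\Spec(O)\to V'$ taking the generic point into $V$ and the closed point to
$b$. The resulting $h\in H(O)$ is a section of the schematic image of $V_K$,
and its closed point lies in $V_O$. By assumption $h\in V(O)$. The two lifts
of $h$ to $V'$ agree generically, hence everywhere, which is absurd. So $V$
is the full preimage in $V'$ of an open subset of $H$. Over this open subset
it is a finite monomorphism, that is, a closed immersion.
\end{proof}

\begin{para}{Patches}
We call {\em patch} a subscheme of $H$ which is flat and finitely presented
over $S$, with fibres without embedded points. For two patches we write
$V\sim V'$ if $V\cap V'$ is open and dense in both. By~\ref{facts}(b) this is
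an equivalence relation. It is compatible with translations and base change,
and it is fppf local on $S$. The next lemma is an embedded form of Weil's
theorem on birational group laws.
\end{para}

\begin{lemma}\label{chunk}
Let $V$ be a patch containing the unit section. Assume that $V\sim V^{-1}$,
and that $xV\sim V$ for every point $x$ of $V$ with values in an $S$-scheme.
Then there is a unique flat subgroup $G\subset H$ in which $V$ is open and
dense.
\end{lemma}

\begin{proof}
Let $G\subset H$ be the subgroup sheaf of points $h$ such that $hV\sim V$. It
contains $V$. Let $W\subset H$ be an open subscheme in which $V$ is closed.

We first show that $G\cap W=V$. If $h$ is a point of $G\cap W$, then
$hV\cap V$ is both closed and dense open in $hV\cap W$. By~\ref{facts}(b)
these two schemes are equal. The second one contains $h$, so $h$ is a point
of $V$.

For any point $h$ of $G$ we have $hV^{-1}\sim hV\sim V$. So $hV^{-1}\cap V$
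is an fppf covering of the base, and fppf locally $h=xy$ with $x,y$ in $V$.
Multiplication $V\times W\to H$ is flat and locally of finite presentation;
its image is therefore an open subscheme $W'$ containing $G$. The pullback of
$G$ along the covering $V\times W\to W'$ is $V\times(G\cap W)=V\times V$. By
descent $G$ is a closed subscheme of $W'$. Moreover $V\times V\to G$ is an
fppf covering, so $G$ is flat and finitely presented. The open subscheme
$V=G\cap W$ is dense, because each geometric fibre of $G$ is covered by
translates $hV$, in which $hV\cap V$ is dense. Finally, any group as in the
statement is the image sheaf of $V\times V$, whence uniqueness.
\end{proof}

\section{The open cell of a flat group}\label{section:cell}

In this section $S$ is affine and $\GG_m$ acts on $H$ by group automorphisms.

\begin{para}{The three subgroups}\label{three}
The augmentation ideal $\fa\subset\cO(H)$ is graded by weights. Choose
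finitely many homogeneous elements of $\fa$ which generate the algebra
$\cO(H)$. For $I$ equal to $\ZZ_{<0}$, $\{0\}$ or $\ZZ_{>0}$, let $\fb_I$ be
the ideal generated by those generators whose weight is not in $I$. These
ideals define closed subschemes $U_H^-$, $Z_H$ and $U_H^+$. Their points are
the $h$ whose orbit map $t\mapsto t\cdot h$ respectively extends at $\infty$
with value $e$, is constant, and extends at $0$ with value $e$. Hence they
are subgroups, and $Z_H$ normalizes $U_H^\pm$.

The multiplication map
\[
\mu:U_H^-\times Z_H\times U_H^+\longrightarrow H
\]
is a monomorphism. Indeed $Z_H\cap U_H^+=1$, and the orbit map of a point of
$U_H^-\cap Z_HU_H^+$ extends to $\PP^1$, so it is constant with value $e$.

When a split torus $T$ acts on $H$, we always apply this construction to a
cocharacter which is nonzero on the nonzero weights of a finite set of
$T$-homogeneous generators. Then $Z_H=H^T$.
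\end{para}

\begin{lemma}\label{sums}
Let $N\ge1$ and let $I$ be one of the three sets above. There exist units
$t_1,\dots,t_r$ in the ring of integers $\Lambda$ of a number field, and
signs $\eps_1,\dots,\eps_r$, such that for $|n|\le N$ the sum
$\sum_j\eps_jt_j^n$ is $1$ if $n\in I$ and $0$ otherwise.
\end{lemma}

\begin{proof}
For $I=\ZZ_{>0}$, take the roots of $x^{N+2}-x^{N+1}+1$ with sign $+$ and the
roots of $x^{N+2}+1$ with sign $-$. By Newton's identities, the power sums of
the first family are $1$ for $1\le n\le N$ and $0$ for $-N\le n\le-1$. Those
of the second family vanish for $0<|n|\le N$. For $n=0$ the two contributions
cancel. Inverting the $t_j$ gives the case $I=\ZZ_{<0}$. For $I=\{0\}$, take
the unit $1$ with sign $+$, together with the two previous solutions with
opposite signs.
\end{proof}

The following lemma replaces the infinitesimal lifting property of smooth
groups.

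\begin{lemma}\label{words}
Assume that $S=\Spec(B)$, where $B$ is artinian local with maximal ideal
$\fm$ and residue field $k$.

\smallskip\noindent{\rm (1)} Every $h\in H(B)$ which reduces to $e$ lies in
the image of $\mu$.

\smallskip\noindent{\rm (2)} If a point $z\in Z_H(k)$ lifts to $H(B)$, then it
lifts to $Z_H(B')$ for some finite flat local $B$-algebra $B'$.
\end{lemma}

\begin{proof}
Let $N$ bound the absolute values of the weights of the generators. Since
$\mu$ is a monomorphism, both assertions allow a finite flat extension of
$B$. So we may assume that $B$ contains the units of Lemma~\ref{sums}. Put
\[
K_i=\ker\big(H(B)\to H(B/\fm^i)\big),\qquad
M_i=\Hom_B(\fa/\fa^2,\fm^i/\fm^{i+1})\qquad(i\ge1).
\]
Then $M_i$ is the kernel of $H(B/\fm^{i+1})\to H(B/\fm^i)$, and
$K_i/K_{i+1}$ is a subgroup of $M_i$. The commutator map pulls $\fa$ back
into $\fa\otimes\fa$, so $[K_1,K_i]\subset K_{i+1}$.

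\smallskip\noindent(1) For each $I$ consider the morphism of schemes
\[
w_I:H\to H,\qquad w_I(h)=\prod_j(t_j\cdot h)^{\eps_j}.
\]
It fixes $e$ and commutes with $\GG_m$. On $\fa/\fa^2$ it induces the
projector onto the weights in $I$. Let $x$ be a generator whose weight is not
in $I$. Then $w_I^*(x)$ is a combination of monomials of length at least $2$
with the same weight as $x$. As $I$ is stable under addition, each of these
monomials involves a generator whose weight is not in $I$. Thus
$w_I^*(\fb_I)\subset\fa\fb_I$, and the $m$-th iterate of $w_I$ pulls $\fb_I$
back into $\fa^m\fb_I$.

Choose $m$ with $\fm^m=0$. For $c\in K_i$, the $m$-th iterates of the three
maps $w_I$ take $c$ to elements
\[
c^-\in U_H^-(B)\cap K_i,\qquad c^0\in Z_H(B)\cap K_i,\qquad
c^+\in U_H^+(B)\cap K_i.
\]
Their classes in $M_i$ are the three components of the class of $c$, so
$c\equiv c^-c^0c^+$ modulo $K_{i+1}$. Now suppose that $h=uzvc$ with
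$c\in K_i$, where $u,z,v\in K_1$ lie in the three subgroups. Since $K_i$ is
central in $K_1/K_{i+1}$, we get $h\equiv(uc^-)(zc^0)(vc^+)$ modulo
$K_{i+1}$. We conclude by induction on $i$.

\smallskip\noindent(2) Use the units and signs for $I=\{0\}$; in particular
$\sum\eps_j=1$. For $g\in H(B)$ put
\[
c(t)=(t\cdot g)g^{-1},\qquad g'=\Big(\prod_jc(t_j)^{\eps_j}\Big)g\in H(B).
\]
Assume that $g$ is fixed by $\GG_m$ modulo $\fm^i$. Then $g'\equiv g$ modulo
$\fm^i$. Modulo $\fm^{i+1}$, the map $c$ is a $1$-cocycle of $\GG_m$ with
values in the representation $M_i$. So $c(t)=t\cdot\xi-\xi$ for some
$\xi\in M_i$ without component of weight $0$, and $(-\xi)g$ is fixed modulo
$\fm^{i+1}$. Since $\sum_j\eps_j(t_j\cdot\xi-\xi)=-\xi$, this point is the
reduction of $g'$. Starting from a lift of $z$ and repeating the
construction, we reach a lift which is fixed.
\end{proof}

\begin{proposition}\label{cell}
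Let $G\subset H$ be a $\GG_m$-stable subgroup. Put $U^\pm=G\cap U_H^\pm$ and
$Z=G\cap Z_H$, and let $\mu_G:U^-\times Z\times U^+\to G$ be the
multiplication.

\smallskip\noindent{\rm (1)} The group $U^\pm$ is closed in $U_H^\pm$ and has
connected fibres. The map $\mu_G$ is an open immersion in a neighbourhood of
the unit section.

\smallskip\noindent{\rm (2)} If $G$ is flat, then $U^-$, $Z$, $U^+$ are flat
and $\mu_G$ is an open immersion. Its image $\Omega$ is dense if and only if
$Z$ meets every component of every geometric fibre of $G$.

\smallskip\noindent{\rm (3)} If $G$ is flat and $\Omega$ is dense, then $G$ is
pure if and only if $Z$ is pure.
\end{proposition}

\begin{proof}
For (1) and (2) we may assume that $S$ is noetherian.

\smallskip\noindent(1) The action contracts $U_H^\pm$ to the unit section, so
every nonempty closed stable subset meets this section. The complement of
$U^\pm$ in its closure is closed, stable and disjoint from the unit section;
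hence it is empty. The contraction also shows that the fibres of $U^\pm$ are
connected. Let $B=\cO_{G,e(s)}/\fm^n$. The group $G_B$ is affine
by~\ref{facts}(a), and Lemma~\ref{words}(1) shows that the tautological point
of $G(B)$ lifts along $\mu_G$. So the monomorphism $\mu_G$ is an isomorphism
over the infinitesimal neighbourhoods of $e(s)$. It is therefore flat along
the unit section, hence an open immersion near it.

\smallskip\noindent(2) By (1) the product $U^-\times Z\times U^+$ is flat over
$S$ along the unit section. Each factor is a retract of the product, so its
local ring at $e(s)$ is a direct summand of a flat $\cO_{S,s}$-module. Thus
the three factors are flat along the unit section. The non-flat locus of
$U^\pm$ is closed and stable, so it is empty.

For the flatness of $Z$ we may assume that $S$ is artinian local with
algebraically closed residue field $k$. Let $z\in Z(k)$. Since $G$ is flat
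with Cohen--Macaulay fibre, cutting by a regular sequence shows that $z$
lifts to a point of $G$ over a finite flat local extension. By
Lemma~\ref{words}(2) it lifts to a point of $Z$ over a further extension.
Translation by this lift shows that $Z$ is flat at $z$.

On a geometric fibre, $\mu_G$ is equivariant for left translation by $U^-$
and right translation by $ZU^+$. These act transitively on the source, so by
(1) the map is an open immersion on the fibre. By the fibrewise criterion
(\cite{EGA}, IV$_4$.17.9.5), $\mu_G$ is an open immersion. The last assertion
holds because $U^\pm$ has connected fibres.

\smallskip\noindent(3) Let $S$ be henselian local with closed point $s$, and
let $s'\in S$. Each component of $G_{s'}$ contains a component of $Z_{s'}$,
so purity of $Z$ implies purity of $G$. Conversely, assume that $G$ is pure.
A generic point of $Z_{s'}$ is the image of a generic point $\gamma$ of
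$\Omega_{s'}$ under the projection $\Omega\to Z$. The closure of $\gamma$
meets $G_s$. By Chevalley's theorem (\cite{EGA}, IV$_3$.13.1.3), the
intersection has dimension at least $\dim G_{s'}=\dim G_s$. So it contains a
component of $G_s$ and meets $\Omega_s$. Projecting to $Z$ gives the required
specialization.
\end{proof}

\begin{corollary}\label{product}
For any flat subgroups $U^\pm\subset U_H^\pm$ and $Z\subset Z_H$, the
multiplication $U^-\times Z\times U^+\to H$ is an immersion. Its image
$U^-ZU^+$ is a patch.
\end{corollary}

\begin{proof}
By Proposition~\ref{cell}(1) for $G=H$, the image sheaf of $\mu$ contains an
open neighbourhood $W_0$ of the unit section of $H$. This sheaf is stable
under left translation by $U_H^-Z_H$ and right translation by $U_H^+$. Hence
it contains the image $W_1$ of the flat map
$U^-\times Z\times W_0\times U^+\to H$, which is open. So
$\mu^{-1}(W_1)\to W_1$ is an isomorphism, and $U^-\times Z\times U^+$ is a
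subscheme of its source.
\end{proof}

\section{Subgroups with prescribed fixed points}

This section contains the proof of Theorem~\ref{th-3}. We choose a
cocharacter of $T$ as in~\ref{three}, and we write $F$ for the functor of the
theorem.

\begin{para}{The scheme of pairs}
Let $Q$ be the functor of pairs of flat closed subgroups
$U^\pm\subset U_H^\pm$ which are $T$-stable and normalized by $Z$. The scheme
$U_H^+$ embeds equivariantly in an affine space with positive weights. The
flat, finitely presented, $\GG_m$-stable closed subschemes of this affine
space with a given Hilbert function are parametrized by a projective scheme
defined over $\ZZ$ (\cite{HS04}, Th.~1.1 and Cor.~1.2). The same holds for
negative weights. Such subschemes have projective function rings, so they are
pure.

By~\ref{facts}(c), the following conditions on $U^\pm$ are closed and of
finite presentation: to lie in $U_H^\pm$, to contain $e$, to be stable under
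division, and to be $T$-stable. The same is true for the condition of being
normalized by $Z$: apply~\ref{facts}(c) first to $Z\times U^\pm\to Z$ and
then to $Z\to S$. Therefore $Q$ is a disjoint sum of projective schemes of
finite presentation.
\end{para}

\begin{para}{The closed condition}
To a point of $Q$ we attach the patch $V=U^-ZU^+$ of
Corollary~\ref{product}. Let $Q'\subset Q$ be the subfunctor defined by the
condition
\[
V\sim V^{-1}.
\]
We claim that $Q'$ is a finitely presented closed subscheme of $Q$. Working
over an affine open subscheme of $Q$, choose a quasi-compact open
$W\subset H$ in which $V$ is closed. Let $D'\subset D$ be the preimages of
$V\subset W$ under the multiplication $U^+\times U^-\to H$. Then $D$ is open
in $U^+\times U^-$, and $D'$ is closed in $D$ and contains the unit section.
The fibres of $U^\pm$ are connected by Proposition~\ref{cell}(1). So $D$ is
dense, with geometrically irreducible Cohen--Macaulay fibres; in particular
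it is pure.

Multiplication identifies $V^{-1}$ with $U^+\times U^-\times Z$. Since $V$ is
stable under right translation by $Z$, this identifies $V\cap V^{-1}$ with
$D'\times Z$. If $V\sim V^{-1}$, then $D'$ is open and dense, so $D'=D$
by~\ref{facts}(b). Conversely if $D'=D$, then $V\cap V^{-1}$ is open and
dense in $V^{-1}$. Applying inversion, we see that it is also open and dense
in $V$. All this remains true after base change. So $Q'$ is defined by the
condition $D'=D$, and the claim follows from~\ref{facts}(c).
\end{para}

\begin{para}{Reconstruction of the group}
Let $G$ be a point of $F$. By Proposition~\ref{cell} the groups
$U^\pm=G\cap U_H^\pm$ define a point of $Q$, and $V$ is open and dense in
$G$. The same holds for $V^{-1}$, so we obtain a morphism $F\to Q'$. It is a
monomorphism, because $G$ is the image sheaf of $V\times V$.

Conversely, take a point $(U^-,U^+)$ of $Q'$. The points $h$ such that
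$hV\sim V$ form a group. This group contains $U^-$ and $Z$, which stabilize
$V$ under left translation. It also contains $U^+$, which stabilizes
$V^{-1}$. Hence it contains $V$, and Lemma~\ref{chunk} provides a flat
subgroup $G$ in which $V$ is open and dense. By uniqueness $G$ is $T$-stable.

Since $\mu$ is a monomorphism, we have $V\cap U_H^\pm=U^\pm$ and
$V\cap H^T=Z$. So $U^\pm$ is an open subgroup of $G\cap U_H^\pm$. The latter
has connected fibres, whence equality. Likewise $Z$ is an open subgroup of
$G^T$. It is dense, because $V$ is dense in the open cell $U^-G^TU^+$. Thus
$Z=G^T$, and by Proposition~\ref{cell}(2) the group $G$ is a point of $F$
lying over $(U^-,U^+)$. Therefore $F\simeq Q'$ and Theorem~\ref{th-3} is
proved.
\end{para}

\section{Representability of the functor of subgroups: proof}

We now prove Theorem~\ref{th-2}. The functor $\Subt(H)$ is an fppf sheaf and
its formation commutes with base change. For items (1) and (2) we may
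therefore assume that $S$ is affine and noetherian.

\begin{para}{Subgroups with a maximal torus}\label{charts}
For $r\ge0$ put $T=\GG_m^r$. Let $P_r$ be the functor of pairs $(i,G)$, where
$G$ is a point of $\Subt(H)$ and $i:T\to G$ is a monomorphism whose image is
a maximal torus in each geometric fibre. We show that $P_r$ is a separated
scheme locally of finite type. We work over the scheme $\Mono(T,H)$, where
$T$ is a subgroup of $H$ and acts by conjugation. The quotient $H^T/T$ is an
affine group of finite type (\cite{SGA3}, Exp.~VIII, \S~5).

Let $Z$ be a flat subgroup with $T\subset Z\subset H^T$ and with fibres of
dimension $r$. Then $Z/T$ is flat, separated and quasi-finite. We claim that
$Z$ is pure if and only if $Z/T$ is finite. If $Z/T$ is finite, then $\cO_Z$
is a direct sum of invertible $\cO_{Z/T}$-modules, so it is locally
projective over the base. If $Z$ is pure, then over a henselian local base
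every point of $Z/T$ specializes into the closed fibre, so $Z/T$ equals its
finite part (\cite{EGA}, IV$_4$.18.5.11).

Combining this with Proposition~\ref{cell}, we see that the points of $P_r$
are exactly the flat subgroups $G\supset T$ such that $G^T/T$ is finite
locally free and $G^T$ meets all components of the geometric fibres. The
finite locally free subgroups of $H^T/T$ form a closed subscheme of its
Hilbert scheme of points, which is separated and locally of finite type. By
Theorem~\ref{th-3}, the morphism $G\mapsto G^T/T$ from $P_r$ to this scheme
is representable by schemes, separated and locally of finite type. This
proves the assertion.
\end{para}

\begin{para}{Representability by an algebraic space}
Let $G$ be a point of $\Subt(H)$ over a scheme $S'$. By Corollary~\ref{hom},
$\Mono(T,G)$ is flat and locally of finite presentation over $S'$. Over it
the centralizer $G^T$ is flat by Proposition~\ref{cell}, so its fibre
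dimension is locally constant. In a group of toral type, a torus is maximal
if and only if its centralizer has the same dimension as the torus. Hence
$P_r\times_{\Subt(H)}S'$ is open and closed in $\Mono(T,G)$. It follows that
\[
\textstyle\coprod_rP_r\longrightarrow\Subt(H)
\]
is representable, flat and locally of finite presentation. It is surjective,
since geometric fibres have maximal tori. By~\ref{facts}(e), $\Subt(H)$ is an
algebraic space, and it is locally of finite type.

For separation we must show that the condition $G=G'$ on two points is
closed. After an fppf covering we may assume that $G$ comes from a point
$(i,G)$ of $P_r$. If $G=G'$ then $i$ factors through $G'$, which is a closed
condition by Corollary~\ref{hom}. Moreover $G'^{\,T}$ must have fibre
dimension $r$, which is then an open and closed condition. Where both hold,
$(i,G')$ is a point of $P_r$, and we conclude because $P_r$ is separated.
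This proves item (1).
\end{para}

\begin{para}{Representability by a scheme}
For a point $(i,G)$ of $P_r$, the group $G$ is smooth with connected fibres
if and only if $G^T/T$ has order $1$ and $G$ is smooth along the unit
section. These conditions are open, so $\Subs(H)$ is open in $\Subt(H)$. The
type is locally constant there, because over $P_r$ the weight spaces of
$\Lie(G)$ are locally free.

Let $Y\subset\Subs(H)$ be a quasi-compact open subspace. The $n$-th
infinitesimal neighbourhood of the unit section of the universal subgroup
defines a morphism from $Y$ to the Grassmannian ${\rm Gr}_n$ of locally free
quotients of $\cO(H)/\fa^{n+1}$. The closed subspaces $Y\times_{{\rm Gr}_n}Y$
of the noetherian space $Y\times_SY$ decrease with $n$, so they are
eventually constant. By Lemma~\ref{formal} their intersection is the
diagonal. Thus $Y\to{\rm Gr}_n$ is a monomorphism for large $n$. So $Y$ is a
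scheme, and it is quasi-affine over ${\rm Gr}_n$ by Zariski's Main Theorem.
This proves item (2).
\end{para}

\begin{para}{Monomorphisms are immersions}
We turn to item (3). The monomorphism $G\to H$ descends to a noetherian base,
with $G$ smooth with connected fibres. The set of points where the fibre has
unipotent rank zero is the image of the open subscheme of
$\coprod_r\Mono(\GG_m^r,G)$ on which $\Lie(G)^T=\Lie(T)$. This scheme is
smooth by Corollary~\ref{hom}. By descent we may thus assume that $S$ is
affine noetherian and that $G$ contains a split torus $T$ which is its own
centralizer in each fibre.

We check the condition of Lemma~\ref{immersion}. Let $O$ be a discrete
valuation ring over $S$, with fraction field $K$ and residue field $k$. The
closure $\bar G$ of $G_K$ in $H_O$ is a flat subgroup containing $T$. By
Proposition~\ref{cell} it has an open cell $\bar U^-\bar Z\bar U^+$ with flat
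factors. Since $\bar Z_K=T_K$, we have $\bar Z=T$. By flatness, the two
fibres of $\bar U^\pm$ have the same Hilbert function.

The groups $G_K\cap U_H^\pm=\bar U_K^\pm$ and $G_k\cap U_H^\pm$ are smooth,
being factors of the open cells of smooth groups. Their function rings are
therefore graded polynomial rings. The weights of the variables are read off
from $\Lie(G)$, so the two Hilbert functions agree. Consequently the closed
immersion $G_k\cap U_H^\pm\subset\bar U_k^\pm$ is an equality. Thus $G_k$
contains the open cell of $\bar G_k$ and is open in $\bar G_k$. By the
fibrewise criterion $G_O\to\bar G$ is an open immersion. The proof of
Theorem~\ref{th-2} is complete.
\end{para}

\begin{corollary}
{\rm (1)} Let $\sX$ be an algebraic stack with affine, finitely presented
diagonal. The stack of pairs $(x,G)$, where $x$ is a point of $\sX$ and
$G\subset\Aut(x)$ is a flat pure subgroup with fibres of toral type, is
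algebraic. It is representable, separated and locally of finite presentation
over $\sX$.

\smallskip\noindent{\rm (2)} The algebraic space of reductive subgroups of $H$
constructed in \cite{Ro22} is a scheme.
\end{corollary}

\begin{proof}
(1) The fibre over $x$ is $\Subt(\Aut(x))$. (2) This space is locally of
finite presentation and has a monomorphism to $\Subs(H)$; now
use~\ref{facts}(e).
\end{proof}

\section{Connected subgroups in characteristic zero}

This section is devoted to Theorem~\ref{th-4}. For items (1) and (2) we may
assume that $S$ is of finite type over $\QQ$. By Cartier's theorem, flat
subgroups are smooth.

\begin{para}{Lie subalgebras}
Let $\omega=\fa/\fa^2$. By a {\em Lie subalgebra} of $\Lie(H)$ we mean the
dual $\fg$ of a locally free quotient of $\omega$, stable under the bracket.
These form a closed subscheme $L$ of the Grassmannian of $\omega$. For a
nilpotent ideal $J$ in an $\cO(S)$-algebra $B$, the exponential series in the
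convolution algebra $\Hom(\cO(H),B)$ gives a bijection
\[
\exp:\Hom(\omega,J)\longrightarrow\ker\big(H(B)\to H(B/J)\big).
\]
Its inverse is the logarithm series, and no flatness is needed. By the
Campbell--Hausdorff formula, a Lie subalgebra $\fg$ defines a smooth formal
subgroup $\exp(\fg)$ of $H$. We say that $\fg$ is {\em integrable} if it is
the Lie algebra of a point $G$ of $\Subc(H)$. Then $\exp(\fg)$ is the formal
completion of $G$, so $G$ is unique by Lemma~\ref{formal}. In particular
$\Subc(H)\to L$ is a monomorphism, and integrability is local on the base.
\end{para}

\begin{lemma}\label{integration}
Let $\fg$ be a Lie subalgebra over $S$. Assume that there is a smooth
$S$-scheme $Y$ with a section $y$, and a morphism $f:Y\to H$ which maps the
formal completion of $Y$ along $y$ isomorphically onto $\exp(\fg)$. Then
$\fg$ is integrable.
\end{lemma}

\begin{proof}
Shrinking $Y$, we may assume that it is of finite type with geometrically
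connected fibres (\cite{EGA}, IV$_3$.15.6.5) and that $f$ is unramified. We
first prove that the projections $Y\times_HY\to Y$ are \'etale. They are
unramified, so it is enough to check the following lifting property. Let $B$
be an artinian local ring over $S$ with algebraically closed residue field
$k$, and $J$ an ideal of square zero. If $y_1,y_2\in Y(B)$ have the same
image in $H(B/J)$, then there is $y_2'\equiv y_2$ modulo $J$ with
$f(y_2')=f(y_1)$.

Choose a coefficient field $k\subset B$. The Weil restriction
$\Res_{B/k}(Y_B)$ is smooth and irreducible of dimension $\dim_k\fg_B$. Let
$\Gamma$ be the closure of its image in $\Res_{B/k}(H_B)$. This is also the
Zariski closure of the formal subgroup attached to the Lie $k$-algebra
$\fg_B$, so it is an algebraic group. Its Lie algebra contains $\fg_B$, and
for dimension reasons it equals $\fg_B$. The intersection of $\Gamma$ with
the vector group $\Hom(\omega,J)$ is a linear subspace, because the
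characteristic is zero. Hence this intersection is
$\fg_B\cap\Hom(\omega,J)=J\fg_B$. It contains $f(y_2)^{-1}f(y_1)$.

On the other hand, the points $y_2'\equiv y_2$ form a $k$-vector space of the
same dimension as $J\fg_B$. The map $y_2'\mapsto f(y_2)^{-1}f(y_2')$ to
$J\fg_B$ is linear, and it is injective because $f$ is unramified. So it is
bijective, and the lifting property holds.

The quotient $V$ of $Y$ by the \'etale equivalence relation $Y\times_HY$ is
smooth with geometrically irreducible fibres. It has a monomorphism to $H$,
so it is a scheme, and its formal completion along $e$ is $\exp(\fg)$. Let
$O$ be a discrete valuation ring over $S$ with fraction field $K$. The
closure of $V_K$ in $H_K$ is a group, as above. Its closure in $H_O$ is a
flat, hence smooth, group of the same relative dimension as $V$. The
monomorphism from $V_O$ to this group is therefore an open immersion. By
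Lemma~\ref{immersion}, $V$ is a patch.

The three subschemes
\[
V\cap V^{-1}\subset V,\qquad\{(a,b):ab\in V\}\subset V\times V,\qquad
\{(a,b):a^{-1}b\in V\}\subset V\times V
\]
contain the formal neighbourhood of the unit section, hence an open
neighbourhood. By~\ref{facts}(b) they are open. The first one gives
$V\sim V^{-1}$. The other two show that for a point $a$ of $V$, the scheme
$aV\cap V$ is open in $aV$ and in $V$. It contains $a$, so it is dense in
both. Now Lemma~\ref{chunk} provides the required group.
\end{proof}

The next lemma is a statement of descent along schematically dominant
morphisms, in the spirit of \cite{Ro21}, \S~3. We write
$R\langle x\rangle\subset R[[x]]$ for the henselization of
$R[x]=R[x_1,\dots,x_d]$ along the ideal $(x)$.

\begin{lemma}\label{descent}
Let $R\subset R'$ be $\QQ$-algebras of finite type. Then
$R[[x]]\cap R'\langle x\rangle=R\langle x\rangle$.
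\end{lemma}

\begin{proof}
Put $C_R=R[[x]]/R\langle x\rangle$; we must show that $C_R\to C_{R'}$ is
injective. Since $R\langle x\rangle\to R[[x]]$ is faithfully flat, $C_R$ is a
flat $R$-module. Its formation commutes with finite base change.

We first note that if $A$ is a domain of finite type over $\QQ$ with fraction
field $K$, then $C_A\to C_K$ is injective. Indeed, a series
$f\in A[[x]]\cap K\langle x\rangle$ is a root of a nonzero polynomial with
coefficients in $A[x]$. By approximation for henselian pairs (\cite{SP},
Tag~0AH5), $f$ is an $(x)$-adic limit of roots lying in $A\langle x\rangle$.
There are finitely many roots in the domain $A[[x]]$, so
$f\in A\langle x\rangle$.

If the kernel of $C_R\to C_{R'}$ is nonzero, it contains an element $c$ whose
annihilator is a prime $\fp$. Let $A=R/\fp$, with fraction field $K$. Let
$M\subset R$ and $M'\subset R'$ be the annihilators of $\fp$. By flatness,
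$c$ is a non-torsion element of the $A$-module $M\otimes_AC_A$, and it
vanishes in $M'\otimes_{R'}C_{R'}$. By the previous paragraph, its image in
$M_K\otimes_KC_K$ is nonzero.

The space $M_K$ is finite-dimensional and embeds in the finite $R'_K$-module
$M'_K$. By Krull's intersection theorem and the Nullstellensatz, there is a
quotient $B$ of $R'_K$, finite over $K$, such that $M_K$ embeds in
$M''=M'\otimes_{R'}B$. Then the image of $c$ in
$M''\otimes_KC_K=M''\otimes_BC_B$ is nonzero. This contradicts its vanishing
in $M'\otimes_{R'}C_{R'}$.
\end{proof}

\begin{para}{Proof of item (1)}
Let $S'\to L$ be a morphism from a scheme of finite type over which the
universal subalgebra $\fg$ is integrable. We claim that $\fg$ is integrable
over the schematic image $L'\subset L$. Take an affine open
$\Spec(R)\subset L'$ over which some elements $x_1,\dots,x_d\in\fa$ induce a
basis of the dual of $\fg$. Then $\exp(\fg)=\Spf R[[x]]$, which gives a ring
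map $\cO(H)\to R[[x]]$. The ring $R$ embeds in an algebra of finite type $R'$
over which $\fg$ integrates to a group $G$. Since $x:G\to\bA^d_{R'}$ is
\'etale along the unit section, our ring map takes its values in
$R'\langle x\rangle$. By Lemma~\ref{descent} it takes its values in
$R\langle x\rangle$. So it factors through an \'etale neighbourhood of the
zero section of $\bA^d_R$, and Lemma~\ref{integration} proves the claim.

Applied to disjoint sums, the claim shows that the closed subschemes of $L$
over which $\fg$ is integrable form a filtered family. Every point of
$\Subc(H)$ over an affine scheme comes from a scheme of finite type, so it
factors through a member of this family.
\end{para}

\begin{para}{Proof of item (2)}
Let $G$ be a connected affine group over an algebraically closed field of
characteristic zero, with Lie algebra $\fg$. Let $T\subset G$ be a torus with
Lie algebra $\ft$. The weight spaces $\fg_\alpha$ with $\alpha\ne0$ generate
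the subalgebra
\[
\fn=\sum_{\alpha\ne0}\big(\fg_\alpha+[\fg_\alpha,\fg_{-\alpha}]\big),
\]
which is an ideal. If $\fg=\ft+\fn$, every homomorphism $G\to\GG_a$ has zero
differential. Conversely, assume that $T$ is maximal. The ideal $\fn$ is
generated as a Lie algebra by nilpotent elements, so it is the Lie algebra of
a connected normal subgroup $N$ (\cite{Bo91}, \S~7). In $G/N$ the image of
$T$ is a central maximal torus, so $G/N$ is the product of this torus and a
unipotent group. If $G$ has no quotient $\GG_a$, it follows that
$\fg=\ft+\fn$.

For $T=\GG_m^r$, let $P\subset\Mono(T,H)\times_SL$ be the locally closed
subscheme of pairs such that $\fg$ is $T$-stable, contains $\ft$, and equals
$\ft+\fn$. We claim that $\fg$ is integrable over $P$. Work near a point $s$,
and choose bases of the $\fg_\alpha$ for $\alpha\ne0$; let $\xi_j$ be their
elements. If $\xi_j$ has weight $\alpha$, its $m$-th convolution power has
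weight $m\alpha$, so it kills any given element of $\cO(H)$ for large $m$.
Thus $a\mapsto\exp(a\xi_j)$ is a homomorphism $\GG_a\to H$.

Let $\Delta$ be the abstract group generated by the sections $\exp(\xi_j)$.
It preserves $\fg$, because $\Ad(\exp\xi_j)=\exp(\ad\xi_j)$. In
$\fg\otimes k(s)$, the span of the $\Delta$-conjugates of the $\xi_j$ is
stable under the unipotent operators $\exp(\ad\xi_j)$, hence under their
logarithms. So it contains $\fn$. Near $s$ we can therefore find conjugates
$\eta_1,\dots,\eta_m$ which form a basis of $\fg/\ft$. The morphism
\[
T\times\bA^m\to H,\qquad(t,a)\mapsto t\exp(a_1\eta_1)\cdots\exp(a_m\eta_m)
\]
satisfies the assumption of Lemma~\ref{integration}, and the claim follows.

The resulting group contains $T$ by Lemma~\ref{formal}. So the fibre of
$P\to\Subc(H)$ over a point $G$ is the open subscheme of $\Mono(T,G)$ where
$\fg=\ft+\fn$. It is smooth by Corollary~\ref{hom}. As $r$ varies, the images
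of these morphisms form an open subfunctor, which by the first paragraph is
the one in the statement. It is an algebraic space locally of finite type
with a monomorphism to $L$, hence a separated scheme (\ref{facts}(e)).
\end{para}

\begin{para}{Proof of item (3)}
Let $\chi:G\to\GG_a$ be surjective, over an algebraically closed field $k$.
The graphs of the characters $\exp(t\chi)$ are compatible points of
$\Subc(H\times\GG_m)$ over the rings $k[t]/(t^n)$. In an algebraic space they
would come from a point over $k[[t]]$, whose Lie algebra would be the graph
of $t\,d\chi$. The image of its generic fibre in $\GG_a\times\GG_m$ would be
a one-dimensional subgroup surjecting onto both factors. No such subgroup
exists, and Theorem~\ref{th-4} is proved.
\end{para}

\begin{corollary}
Over $\QQ$, the smooth, separated, finitely presented groups whose geometric
fibres are connected and affine, with trivial centre and without quotient
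$\GG_a$, form an algebraic stack locally of finite type.
\end{corollary}

\begin{proof}
For such a group the adjoint representation has trivial kernel on fibres, so
it is a monomorphism. It is an immersion by Lemma~\ref{immersion}, since flat
closures are smooth. Let $B_d$ be the scheme of Lie brackets on $\cO^d$ with
fibrewise trivial centre. The image of $\ad$ defines a map from $B_d$ to the
scheme $L$ for $H=\GL_d$. If this subalgebra integrates to a group $G$, then
$G$ preserves the bracket by Lemma~\ref{formal}. So $\ad$ identifies the
standard representation of $G$ with its adjoint representation, and $G$ has
trivial centre. Hence the groups of dimension $d$ in the statement, endowed
with a basis of their Lie algebra, are parametrized by the fibre product over
$L$ of $B_d$ and the scheme of Theorem~\ref{th-4}(2). It remains to divide by
$\GL_d$.
\end{proof}

\section{Singularities and counterexamples}\label{section:examples}

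\begin{para}{Proof of item (3) of Theorem~\ref{th-1}}\label{murphy}
The assertion is that $\sM$ satisfies Murphy's law in the sense of Vakil
\cite{Va06}. Take finite sets of labels $p$ for points and $l$ for lines,
with an incidence relation written $p<l$. Let $C$ be the $\ZZ$-scheme of
configurations of points and lines in $\PP^2$ satisfying these incidences. By
the Mn\"ev--Sturmfels theorem \cite{LV13}, every singularity of finite type
over $\ZZ$ appears on such a scheme $C$, up to smooth morphisms.

Add a smallest element $0$ and a largest element $\infty$ to the ordered set
of labels. For $i<j$ put $\alpha_{ij}=e_j-e_i$ in the free abelian group on
this set. Let $X$ be the lattice generated by the $\alpha_{ij}$. Define
$\Psi$ by giving multiplicity $2$ to the $\alpha_{0l}$, multiplicity $3$ to
$\alpha_{0\infty}$, and multiplicity $1$ to the other $\alpha_{ij}$. Let $Y$
classify objects $G$ of $\sM_\Psi$ together with an embedding of $T=D(X)$
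acting with roots $\Psi$, and with bases of the root spaces $N_{ij}$.
By~\ref{jets} and Corollary~\ref{hom}, the map $Y\to\sM_\Psi$ is smooth.

We claim that $Y$ is the scheme of associative multiplications
$N_{jk}\otimes N_{ij}\to N_{ik}$ on $N=\bigoplus N_{ij}$. Such a
multiplication gives the group $(1+N)\rtimes T$. Conversely let $G$ be a
point of $Y$. Choose a general cocharacter which is positive on $\Psi$.
Proposition~\ref{cell} gives $G=U\rtimes T$, where $\cO(U)$ is locally a
graded polynomial ring with one variable for each element of $\Psi$. For a
root $\alpha$, the points of $U$ whose $T$-orbit map is polynomial in
$\alpha$ form a subgroup $U_\alpha$. No other root is a multiple of $\alpha$,
so $U_\alpha$ is the vector group on the root space. By the graded Nakayama
lemma, multiplication $\prod U_\alpha\to U$ is an isomorphism of schemes.

If $m\alpha+n\beta$ is a root with $m,n\ge1$, then $m=n=1$. Hence the
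commutator on $U_\alpha\times U_\beta$ is trivial unless $\alpha+\beta$ is a
root, in which case it is the Lie bracket with values in $U_{\alpha+\beta}$.
Thus $G$ is determined by the brackets $N_{jk}\otimes N_{ij}\to N_{ik}$. The
Jacobi identity says that they are associative, which proves the claim.

In coordinates, a point of $Y$ consists of vectors $a_p\in\cO^3$ and maps
$b_l:\cO^2\to\cO^3$, together with vectors $a_{pl}\in\cO^2$ and scalars
$c_{pl}$ for $p<l$. The only relations come from the chains $0<p<l<\infty$:
\[
b_l(a_{pl})=c_{pl}\,a_p.
\]
Consider the open subscheme where the $a_p$ and $b_l$ have maximal rank and
the $c_{pl}$ are invertible. Taking the images of the $a_p$ and $b_l$ makes
it a torsor over $C$ under a product of general linear groups. So all
singularities of $C$ appear on $\sM_\Psi$.
\end{para}

We end with three counterexamples. Each of them uses the following
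observation. Let $(R,\fm)$ be a complete noetherian local ring with
algebraically closed residue field. In an algebraic stack, compatible points
over the $R/\fm^n$ come from a point over $R$, as one sees by lifting them to
a smooth chart.

\begin{para}{Closed subgroups do not suffice}
Let $H$ be the dilatation of ${\rm SL}_2$ over $\CC[[t]]$ along the
normalizer of a maximal torus of the special fibre. It is smooth and affine,
and its special fibre has two components. Removing the non-neutral one gives
a point $G$ of $\Subs(H)$. It is closed modulo each $t^n$, but it is not
closed in $H$. By Theorem~\ref{th-2}, no other point of $\Subt(H)$ has the
same reductions. So the subfunctor of closed subgroups is not an algebraic
space.
\end{para}

\begin{para}{Finite centres cannot be allowed in Theorem~\ref{th-1}}
Let $G$ be the dilatation of ${\rm PGL}_2$ over $\CC[[t]]$ along a maximal
torus of the special fibre. Its special fibre is $\GG_a^2\rtimes\GG_m$ with
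weights $\pm1$. This has an \'etale triple cover by the analogous group with
weights $\pm3$, whose centre is $\mu_3$. The cover lifts uniquely, with its
group law, modulo each $t^n$.

Suppose that these lifts come from a smooth separated group $G'$ over
$\CC[[t]]$ with connected affine fibres. Then $\Lie(G')=\Lie(G)$. The adjoint
representation of $G$ is a monomorphism, and by Lemma~\ref{formal} that of
$G'$ factors through it. The resulting homomorphism $G'\to G$ is \'etale. By
Hensel's lemma its kernel has three disjoint sections. But ${\rm PGL}_2$ has
no connected \'etale cover of degree at least $3$.
\end{para}

\begin{para}{Theorem~\ref{th-4}(2) fails in characteristic $p$}
We use Heisenberg groups, which also serve as obstructions to
representability in \cite{Co23}. Let $k$ be algebraically closed of
characteristic $p$ and let $R=k[[s,t]]$. For a homomorphism
$\phi:\GG_a\to\GG_a^m$, consider the group of triples $(x,y,z)$ in
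$\GG_a\times\GG_a\times\GG_a^m$ with the law
\[
(x,y,z)(x',y',z')=\big(x+x',\,y+y',\,z+z'+\phi(xy')\big).
\]
Let $E_\phi$ be its semidirect product with $\GG_m$, acting with weights
$(1,-1,0)$. The group $E=E_{\rm id}$ has no quotient $\GG_a$ on any geometric
fibre. Take $H=E_\phi$ with
\[
\phi(z)=(z-sz^p,\ tz),
\]
and let $f:E\to H$ be given by $z\mapsto\phi(z)$ and the identity on the
other coordinates. Modulo each power of $(s,t)$ it is a closed immersion. Its
images are compatible smooth subgroups with connected fibres and without
quotient $\GG_a$.

Suppose that they come from a flat subgroup $G\subset H$ with connected
fibres. By Lemma~\ref{formal}, $f$ factors through $G$. The map $E\to G$ is
\'etale at the unit of the closed fibre, hence along the unit section, hence
everywhere. So $\ker(f)$ is \'etale over $R$. However this kernel is trivial
over the generic point, and has order $p$ where $t=0$ and $s\ne0$. This is a
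contradiction.
\end{para}

\end{document}
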